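\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title{Coxeter elements and Whittaker models of complex quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop the theory of Whittaker models for the complex quantum group $G_q$, the Drinfeld double of a $q$--deformed compact simple Lie group of any type. The non--singular character is replaced by the Soibelman representation of a Coxeter element. We prove that every principal series has exactly one Whittaker functional, that the Whittaker functor is exact, and that an irreducible module has a Whittaker model only if it is a full principal series. Whittaker functions of extremal vectors are Macdonald polynomials at $t=0$. The Gelfand--Graev representation is the multiplicity free direct integral of all tempered representations, with an explicit Plancherel density. This property characterizes Coxeter elements.
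\end{abstract}

\section*{Introduction}

Let $G=KAN$ be a simply connected complex simple Lie group. A regular nilpotent element of its Lie algebra determines a non--singular unitary character $\chi$ of $N$. A Whittaker model of a representation of $G$ is a nonzero morphism into $\Ind_N^G\chi$. Most uses of $\chi$ in representation theory go through three facts. First, a principal series has exactly one Whittaker model, and an irreducible representation has one only if it is a full principal series \cite{Sh,K2,V}. Second, spherical Whittaker functions can be computed: they are eigenfunctions of the Toda lattice, and their $p$--adic counterparts are Weyl characters \cite{CS}. Third, $L^2(N\backslash G,\chi)$ is the multiplicity free direct integral of the tempered representations \cite{W}.

In rank greater than one the algebra $U_q(\mathfrak n)$ has no non--singular characters. Sevostyanov \cite{S1} found that they reappear when the generators are multiplied by Cartan elements prescribed by a Coxeter element. This led to quantum Whittaker modules and to the $q$--Toda lattice \cite{S2,E}, whose polynomial eigenfunctions are the Macdonald polynomials at $t=0$ \cite{GLO,C2,BF}. The three facts above, however, concern the group and not only its enveloping algebra. The group has a quantization $G_q$, the Drinfeld double of $K_q$ \cite{PW}, whose irreducible representations and Plancherel formula are known \cite{JL,A,VY1,VY2}. As far as we know, its Whittaker theory has been limited to the Whittaker functions on the quantum Lorentz group studied by Olshanetsky and Rogov \cite{OR}. One difficulty is that $G_q$ has no subgroup corresponding to $N$.

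We prove all three facts for $G_q$, in every type and for every $0<q<1$. The subgroup $AN$ does survive quantization, and its irreducible representations are labeled by elements of the Weyl group and of the compact torus. The representation of a Coxeter element carries Sevostyanov's character, and we use it in place of $\Ind_N^{AN}\chi$. Our first main result, theorem \ref{main}, gives existence and uniqueness of Whittaker functionals, the classification of the irreducible modules which have one, and exactness. As for $p$--adic groups, no growth condition is needed. Theorem \ref{cs} is a Casselman--Shalika formula, valid for the extremal vectors of all $K_q$--types. Our second main result, theorem \ref{planch}, is the Whittaker--Plancherel formula. Theorem \ref{converse} shows that no other element of the Weyl group gives such a decomposition. Thus unitary representation theory singles out the same elements as the Serre relations do in \cite{S1}. Affine quantum groups are not considered here.

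The classical proofs use distributions on Bruhat cells. We regard a Whittaker functional as a twisted trace and rotate it through the simple reflections of the Coxeter element. Linear independence of the simple roots then shows that the trace is determined on the open cell. The Plancherel density is obtained from a moment problem, which is solved in the Appendix.

\section{Non--singular characters and complex quantum groups}

In this section we recall what we need about complex quantum groups and define Whittaker functionals.

Let $\mathfrak g$ be a complex simple Lie algebra with roots $\Phi$, simple roots $\alpha_1,\ldots,\alpha_r$ and fundamental weights $\omega_i$. Let $Q\subset P$ be the root and weight lattices, $P^+$ the dominant weights, $\rho=\sum\omega_i$, and $W$ the Weyl group, with longest element $w_0$. Short roots have square length $2$. Fix $0<q<1$ and put $q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$. Let $T={\rm Hom}(P,\C^*)$, and let $T_K$ be its compact part, with Haar probability measure $d\nu$. The value of $\nu\in T$ on $\sigma\in P$ is written $\nu^\sigma$, and $q^\lambda\in T$ is the point $\sigma\mapsto q^{(\lambda,\sigma)}$. We call $\nu$ {\em dominant} if $|\nu^{\alpha_i}|\le1$ for all $i$.

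For $U_q(\mathfrak g)$ we use the conventions of \cite{NT}:
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i .
\]
Let $V_\lambda$ be the irreducible unitary module of highest weight $\lambda\in P^+$, with unit highest and lowest vectors $v_\lambda^+$ and $v_\lambda^-$. Scalar products are linear in the second argument. The matrix elements $u_{\xi,v}(x)=\langle\xi,xv\rangle$ span the dual Hopf $*$--algebra $\cO=\cO(K_q)$, with Haar state $\varphi$. This algebra is noetherian \cite{BG}. It is bigraded by the weights of $\xi$ and $v$, and $\cO_\mu$ denotes the span of the $u_{\xi,v}$ with $v$ of weight $\mu$. Given an orthonormal basis of weight vectors $v_j$ in a module, we write $\epsilon_j$ for their weights and $u_{jk}=u_{v_j,v_k}$. Then $S^2(u_{jk})=q^{(2\rho,\epsilon_k-\epsilon_j)}u_{jk}$.

Points of $T$ are one--dimensional representations of $\cO$, and representations are tensored by means of $\Delta a=a_{(1)}\otimes a_{(2)}$. The characters $\chi_\lambda=\sum_j u_{jj}$ of the modules $V_\lambda$ span a commutative $*$--subalgebra $Z$, which we identify with $\C[T]^W$. For $z\in Z$ put $\tilde z=q^{-2\rho}(z_{(1)})z_{(2)}$.

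A {\em $G_q$--module} is a Yetter--Drinfeld module over $\cO$. This is a space with a left action of $\cO$ and a left coaction $m\mapsto m_{(-1)}\otimes m_{(0)}$ which sends $a\cdot m$ to $a_{(1)}m_{(-1)}S(a_{(3)})\otimes a_{(2)}\cdot m_{(0)}$. The coaction is the representation of $K_q$, and the action is the representation of the quantum $AN$. The module is {\em admissible} if all $K_q$--types have finite multiplicity. Coinvariant vectors are called {\em spherical}; the elements $\tilde z$ preserve them.

For a representation $\pi$ of $\cO$ on $E$, the induced module $\Ind\pi$ is $\cO\otimes E$ with coaction $\Delta\otimes1$ and action
\[
a\cdot(b\otimes\xi)=a_{(1)}bS(a_{(3)})\otimes(\pi\otimes q^{2\rho})(a_{(2)})\xi .
\]
On its spherical vectors $1\otimes\xi$ the element $\tilde z$ acts by $\pi(z)$. If $\pi$ is a $*$--representation, then $\Ind\pi$ is unitary for the scalar product $\varphi(b^*b')\langle\xi,\xi'\rangle$. For $\nu\in T$ the subspaces $\cO_\mu\subset\Ind\nu$ are the {\em principal series} modules $I(\mu,\nu)$. The $K_q$--type formed by the matrix elements of the module with extremal weight $\mu$ occurs once in $I(\mu,\nu)$ and is called minimal.

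A root $\alpha\in\Phi$ is {\em critical} for $x=(\mu,\nu)$ if $\nu^\alpha=q_\alpha^{|\langle\mu,\alpha^\vee\rangle|+2k}$ for an integer $k\ge1$. We use four known results. The first three are due to Joseph and Letzter, Arano, and Voigt and Yuncken; see \cite{JL,A} and \cite[Chapter 6]{VY1}. The last is proved in \cite{VY2}.

\begin{itemize}
\item[(F1)] The module $I(x)$ has finite length, and it is irreducible if no root is critical. Every irreducible admissible module is a quotient, containing the minimal $K_q$--type, of some $I(x)$ for which no negative root is critical.

\item[(F2)] If $\nu$ is dominant, then $a\mapsto a\cdot1$ maps $\cO$ onto $I(0,\nu)$. Its kernel is the left ideal generated by the elements $\tilde z-z(\nu)$, $z\in Z$.

\item[(F3)] If neither $\alpha_i$ nor $-\alpha_i$ is critical for $x$, then $I(x)\cong I(s_ix)$. If $\alpha_i$ is critical for $(\mu,\nu_0)$, there are morphisms $A(\nu):I(\mu,\nu)\to I(s_i\mu,s_i\nu)$ and $A'(\nu)$ in the opposite direction, rational in $\nu$ and regular at $\nu_0$, such that $AA'=A'A=\nu^{\alpha_i}-\nu_0^{\alpha_i}$. Moreover, $A(\nu_0)$ is nonzero on the minimal $K_q$--type, and its cokernel is a principal series module.

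\item[(F4)] The reduced $C^*$--algebra of $G_q$ is of type I. Its irreducible representations are the completions of the $I(x)$ with $x\in P\times T_K$, and this identifies its spectrum with $X=(P\times T_K)/W$.
\end{itemize}

Statement (F3) comes from the explicit intertwiners in rank one by induction in stages. They act on $u_{\xi,v}$ through $v$. On each $U_{q_i}(sl_2)$--type the operator $A$ is invertible or has a simple zero, and a power of $E_i$ or $F_i$ identifies the cokernel with a principal series.

Now we introduce the non--singular character. Let $\pi_i$ be the $*$--representation of $\cO$ obtained by restricting to the $i$-th subgroup $SU_{q_i}(2)$ and sending its fundamental matrix to
\[
\begin{pmatrix}{\sf a}_i&-q_i{\sf c}_i\\ {\sf c}_i&{\sf a}_i^*\end{pmatrix},\qquad
{\sf a}_i\delta_n=(1-q_i^{2n})^{1/2}\delta_{n-1},\quad {\sf c}_i\delta_n=q_i^n\delta_n ,
\]
where $\delta_0,\delta_1,\ldots$ is an orthonormal basis. Taking tensor powers of this matrix gives two properties.

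\begin{itemize}
\item[(S1)] Let $\xi,v$ have weights $\sigma,\sigma'$. Then $\pi_i(u_{\xi,v})=0$ unless $\sigma-s_i\sigma'=k\alpha_i$ with $k\in\Z$. In that case it sends $\delta_n$ to a multiple of $\delta_{n-k}$.

\item[(S2)] Let $v,\xi$ be unit highest and lowest vectors of an irreducible $U_{q_i}(sl_2)$--submodule of dimension $m+1$. Then $\pi_i(u_{v,v})={\sf a}_i^m$, while $\pi_i(u_{\xi,v})$ and $\pi_i(u_{v,\xi})$ are nonzero multiples of ${\sf c}_i^m$.
\end{itemize}

For a reduced word $w=s_{i_1}\cdots s_{i_k}$ put $\pi_w=\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}$. By Soibelman's theorem \cite{LS}, the irreducible $*$--representations of $\cO$ are the $\pi_w\otimes t$ with $w\in W$, $t\in T_K$.

Fix a Coxeter element and number the simple roots so that it is $c=s_1\cdots s_r$. Then $\pi_c$ acts on the space $H$ with basis $\delta_n$, $n=\sum n_i\omega_i\in P^+$. It also acts on the space $\widehat H$ of all sequences $(\psi_n)_{n\in P^+}$.

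\begin{definition}
A Whittaker functional on a $G_q$--module $M$ is a linear map $\ell:M\to\widehat H$ such that $\ell(a\cdot m)=(\pi_c\otimes q^{2\rho})(a)\,\ell(m)$. The space of these maps is denoted by $\Wh(M)$. The unitary module $\Gamma=\Ind\pi_c=\cO\otimes H$ is called the Gelfand--Graev representation.
\end{definition}

The formula $\cL(m)=m_{(-1)}\otimes\ell(m_{(0)})$ identifies $\Wh(M)$ with the space of morphisms $\cL:M\to\cO\otimes\widehat H$, that is, with the Whittaker models of $M$. The inverse map applies the counit to the first factor.

\begin{remark}
Put $a_i=u_{v,v}$ and $b_i=u_{\xi,v}$, where $v=v^+_{\omega_i}$ and $\xi$ is the normalized vector $F_iv$. The $R$--matrix maps $a_i$ to a Cartan element and $b_i$ to a Cartan multiple of $E_i$. Up to scalars, it maps the elements $e_i=b_i\prod_{j<i}a_j^{\langle\alpha_i,\alpha_j^\vee\rangle}$ to the generators of a Coxeter realization of \cite{S1}. By (S1) and (S2) we have $\pi_c(a_i)={\sf a}_i$ and $\pi_c(b_i)={\sf c}_i\prod_{j<i}{\sf a}_j^{-\langle\alpha_i,\alpha_j^\vee\rangle}$. So $e_i$ is represented by ${\sf c}_i$ and acts on $\delta_0$ by the non--singular character $e_i\mapsto1$. We shall not need this comparison below.
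\end{remark}

\section{Whittaker functionals and Macdonald polynomials}

In this section we rewrite Whittaker functionals on the principal series as twisted traces and evaluate them on extremal vectors.

It will be useful to let $\nu$ vary. Let $B$ be a $\C[T]$--module, and write $\nu^\sigma$ for the operator by which the function $\sigma\in P$ acts on it. A point $\nu\in T$ corresponds to $B=\C$. The matrices $\pi_c(a)$ have finite rows, so they act on the space $\widehat H_B$ of sequences with entries in $B$.

\begin{definition}
Let $\pi$ be a $\C[T]$--linear action of $\cO$ on $\widehat H_B$. A $(\pi,\nu)$--trace is a linear map $\ell:\cO\to\widehat H_B$ such that
\begin{equation}\label{trace}
\nu^{\epsilon_m}\,\ell(u_{jm}b)=\sum_k\pi(u_{jk})\,\ell(bu_{km})
\end{equation}
for all $b\in\cO$ and all matrix elements $u_{jm}$. We denote by $\cW(\mu,\nu;B)$ the space of $(\pi_c,\nu)$--traces which vanish on $\cO_{\mu'}$ for $\mu'\ne\mu$.
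\end{definition}

Extend a functional on $I(\mu,\nu)$ by zero to $\cO$. It is a Whittaker functional if and only if
\[
\sum_p(q^{2\rho}\nu)^{\epsilon_p}\,\ell(u_{jp}\,b\,S(u_{pk}))=q^{(2\rho,\epsilon_k)}\pi_c(u_{jk})\,\ell(b).
\]
Replacing $b$ by $bS^2(u_{km})$ and summing over $k$ gives (\ref{trace}), and this substitution is invertible. Hence
\[
\Wh(I(\mu,\nu))=\cW(\mu,\nu;\C).
\]

The next lemma says that twisting $\pi_c$ by the torus changes nothing.

\begin{lemma}\label{twist}
For $t,t'\in T$ there are $s\in T$ and an invertible diagonal operator $D$, with $D\delta_0=\delta_0$, such that
\[
t\otimes\pi_c\otimes t'=D\,(s\otimes\pi_c\otimes s^{-1})\,D^{-1}.
\]
If $t,t'\in T_K$, one can take $s\in T_K$ and $D$ unitary. The formula $\ell'(b)=s(b_{(1)})D\ell(b_{(2)})$ gives a bijection from $(\pi_c,\nu)$--traces to $(t\otimes\pi_c\otimes t',\nu)$--traces.
\end{lemma}

{\em Proof.} By (S1), the operator $\delta_n\mapsto t^{-n\alpha_i}\delta_n$ conjugates $\pi_i\otimes s_i(t)$ into $t\otimes\pi_i$. So $t\otimes\pi_c\otimes t'$ is diagonally conjugate to $\pi_c\otimes c^{-1}(t)t'$. Since $c$ has no eigenvalue $1$, the equation $c^{-1}(s)s^{-1}=c^{-1}(t)t'$ can be solved in $T$, and in $T_K$ if $t,t'\in T_K$. The last assertion is immediate from (\ref{trace}).

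\medskip

Next we study the operators $\pi_c(z)$. They quantize the characters on a Coxeter cell, which are the relativistic Toda Hamiltonians \cite{HKKR}. The element $\pi_c(u_{jj})$ is a sum of products $\pi_1(u_{jk_1})\pi_2(u_{k_1k_2})\cdots\pi_r(u_{k_{r-1}j})$. The simple roots are linearly independent, so by (S1) all the intermediate weights in a nonzero term equal $\epsilon_j$. Therefore
\begin{equation}\label{shift}
\pi_c(u_{jj})\,\delta_n\in\C\,\delta_{n-\epsilon_j}.
\end{equation}
Together with (S2) this gives
\[
\pi_c(\chi_n)^*\delta_0\in N_n^{1/2}\delta_n+\sum_{n'<n}\C\delta_{n'},\qquad N_n=\prod_i(q_i^2;q_i^2)_{n_i},
\]
where $(x;p)_n=\prod_{k=0}^{n-1}(1-p^kx)$. Hence there is a unique basis $p_n$ of $Z$ such that $\pi_c(p_n)^*\delta_0=\delta_n$. It follows that $\psi\mapsto\bigl(z\mapsto(\pi_c(z)\psi)_0\bigr)$ is an isomorphism of $Z$--modules
\begin{equation}\label{cofree}
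\widehat H_B\cong{\rm Hom}_\C(Z,B).
\end{equation}
In particular, the solutions of $\pi_c(z)\psi=z(\nu)\psi$, $z\in Z$, are exactly the sequences $\psi_n=p_n(\nu)\psi_0$.

For $\mu\in P^+$ with stabilizer $W_\mu$ put
\begin{equation}\label{density}
m_\mu(\nu)=\frac1{|W_\mu|}\prod_{i=1}^r(q_i^2;q_i^2)_\infty\prod_{\alpha\in\Phi}(q^{|(\mu,\alpha)|}\nu^\alpha;q_\alpha^2)_\infty .
\end{equation}
By proposition \ref{vacuum} of the Appendix, the $p_n$ are orthonormal for the measure $m_0\,d\nu$ on $T_K$. Since $P_n=N_n^{1/2}p_n$ equals $\chi_n$ plus lower terms, it is the Macdonald polynomial with parameters $q_\alpha^2$ and $t=0$.

We also need the commutation relations of $\cO$. The $R$--matrix is the product of $q^{({\rm wt},{\rm wt})}$ and a series in $U_q(\mathfrak n_-)\otimes U_q(\mathfrak n_+)$ of weight zero with constant term $1$. Write $R(v_m\otimes v)=\sum_pv_p\otimes R_{pm}v$. Then $R_{mm}$ acts on weight $\sigma$ by $q^{(\epsilon_m,\sigma)}$, and for $p\ne m$ the operator $R_{pm}$ is zero or strictly raises weights. The relation $Ru_1u_2=u_2u_1R$ reads
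\begin{equation}\label{rtt}
\sum_pu_{pm}\,u_{R_{jp}^*\xi,\,v}=\sum_pu_{\xi,\,R_{pm}v}\,u_{jp}.
\end{equation}

\begin{theorem}\label{cs}
Let $\ell\in\cW(\mu,\nu;B)$. Let $b=u_{v_\lambda^-,v}$, where $\lambda\in P^+$ and $v\in V_\lambda$ has weight $\mu$. Then
\[
\ell(b)_n=q^{-(w_0\lambda,n)}\,N_n^{-1/2}\,P_n(q^\mu\nu)\;\ell(b)_0\qquad\mbox{for all }n\in P^+ .
\]
In particular, the spherical Whittaker function is $n\mapsto N_n^{-1/2}P_n(\nu)$.
\end{theorem}

{\em Proof.} Put $\xi=v_\lambda^-$ and $\tau=w_0\lambda$. Let $(u_{jk})$ be the matrix of any module, with character $z$. Apply (\ref{trace}) to $u_{jp}$ and to the element $S^{-1}(u_{mj})\,u_{\xi,R_{pm}v}$, and sum over $j,p,m$.

Since $\sum_ju_{jp}S^{-1}(u_{mj})=\delta_{mp}$, the left side becomes $z(q^\mu\nu)\ell(b)$. As $\xi$ is a lowest vector, (\ref{rtt}) gives $\sum_pu_{\xi,R_{pm}v}u_{kp}=q^{(\tau,\epsilon_k)}u_{km}b$. Using this and $\sum_mS^{-1}(u_{mj})u_{km}=\delta_{jk}$ on the right side, we obtain
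\[
z(q^\mu\nu)\,\ell(b)=\sum_jq^{(\tau,\epsilon_j)}\pi_c(u_{jj})\,\ell(b).
\]
By (\ref{shift}) the operator on the right is $D\pi_c(z)D^{-1}$, where $D\delta_n=q^{-(\tau,n)}\delta_n$. The theorem now follows from (\ref{cofree}).

\medskip

As $q\to0$ the spherical function tends to the Weyl character $\chi_n(\nu)$, which is the answer in the $p$--adic formula of \cite{CS}.

\section{Whittaker functionals and the principal series}

In this section we determine the Whittaker functionals on all admissible modules of finite length.

\begin{theorem}\label{main}
(i) For every $(\mu,\nu)\in P\times T$ the space $\Wh(I(\mu,\nu))$ is one--dimensional.

(ii) Let $L$ be an irreducible admissible $G_q$--module. Then $\dim\Wh(L)=1$ if $L$ is isomorphic to a principal series module, and $\Wh(L)=0$ otherwise.

(iii) The functor $\Wh$ is exact on admissible modules of finite length.
\end{theorem}

We prepare the proof by comparing different principal series. Fix $\lambda\in P^+$. For $\xi\in V_\lambda$ of weight $\tau$ put $x_\xi=u_{\xi,v_\lambda^+}$. By (\ref{rtt}),
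\begin{equation}\label{normal}
x_\xi u_{jm}-q^{(\tau,\epsilon_j)-(\lambda,\epsilon_m)}u_{jm}x_\xi\ \in\sum_{{\rm wt}\,\xi'<\tau}\cO\,x_{\xi'} .
\end{equation}
For $d_\lambda=u_{v_\lambda^-,v_\lambda^+}$ the right side is zero. Taking adjoints shows that $d_\lambda^*$ satisfies the same relation as $d_\lambda$.

Suppose that a $(\pi,\nu)$--trace $\ell$ vanishes on the right side of (\ref{normal}). Then (\ref{trace}) shows that
\begin{equation}\label{pull}
b\mapsto\ell(bx_\xi)\quad\mbox{is a }(\pi\otimes q^\tau,\,q^\lambda\nu)\mbox{--trace}.
\end{equation}
In particular, for every trace $\ell$ the maps $b\mapsto\ell(bd_\lambda)$ and $b\mapsto\ell(bd^*_\lambda)$ are $(\pi\otimes q^{w_0\lambda},q^\lambda\nu)$--traces.

Classically, for regular $\lambda$, the zero set of $d_\lambda$ is the complement of the open Bruhat cell. The following lemma says that no Whittaker functional is supported there.

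\begin{lemma}\label{key}
Let $\ell$ be a $(\pi_c\otimes t,\nu)$--trace with values in $\widehat H_B$. If $\ell(\cO d_\lambda)=0$ or $\ell(\cO d_\lambda^*)=0$, then $\ell=0$.
\end{lemma}

{\em Proof.} We treat $d_\lambda$. The element $d_\lambda^*$ is a multiple of $u_{v^+,v^-}$ for the dual module. For it one interchanges highest and lowest weights throughout and uses $R_{21}^{-1}$ in place of $R$.

We prove the statement more generally for $\pi=\varrho_1\otimes\cdots\otimes\varrho_r$, where $\varrho_i=\pi_i\otimes t_i$ acts on the $i$-th coordinate of $\widehat H_B$ and $t_i\in T$. These actions commute with each other. Put $\varrho_{i+r}=\varrho_i$.

{\em Step 1: rotation.} Define $\ell_r=\ell$ and
\begin{equation}\label{rot}
\ell_{i-1}(b)=\varrho_i(b_{(1)})\,\ell_i(b_{(2)}).
\end{equation}
This recursion is inverted by $\ell_i(b)=\varrho_i(Sb_{(1)})\ell_{i-1}(b_{(2)})$, so any one term determines $\ell_i$ for all $i\in\Z$. Suppose that $\ell_i$ is a $(\pi'\otimes\varrho_i,\nu)$--trace, where $\pi'$ is the product of the other $r-1$ factors. Then
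\begin{align*}
\nu^{\epsilon_m}\ell_{i-1}(u_{jm}b)&=\sum_{k,p,p'}\varrho_i(u_{jk})\,\pi'(u_{kp})\,\varrho_i(b_{(1)}u_{pp'})\,\ell_i(b_{(2)}u_{p'm})\\
&=\sum_p(\varrho_i\otimes\pi')(u_{jp})\,\ell_{i-1}(bu_{pm}),
\end{align*}
so $\ell_{i-1}$ is a $(\varrho_i\otimes\pi',\nu)$--trace. Moreover, (\ref{trace}) with $b=1$ gives $\ell_{i-r}=\nu^\sigma\ell_i$ on $\cO_\sigma$. Thus every $\ell_i$ is a $(\varrho_{i+1}\otimes\cdots\otimes\varrho_{i+r},\nu)$--trace.

Let $J_i$ be the span of the bihomogeneous elements $y$ with $\ell_i(\cO y)=0$. It is a left ideal. It is also a right ideal, by (\ref{trace}) and the invertibility of the matrix $(u_{jk})$. Clearly $J_{i-r}=J_i$.

Assume that the lemma is false. Among all sequences $(\ell_i)$ with $\ell_r\ne0$ and $d_\lambda\in J_r$, for all $t_i$ and $B$, choose one for which $(J_1,\ldots,J_r)$ is maximal. This is possible because $\cO$ is noetherian. Let $\Omega_i$ be the set of weights of the vectors $\xi\in V_\lambda$ with $x_\xi\notin J_i$. It is nonempty, since $\sum_kx_{v_k}^*x_{v_k}=1$.

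{\em Step 2: the set $\Omega_i$ has a least element $\tau_i$, and $\tau_i\in W\lambda$.} Let $\tau$ be minimal in $\Omega_i$, and let $x=x_\xi\notin J_i$ with $\xi$ of weight $\tau$. By (\ref{pull}), $\ell_i'(b)=\ell_i(bx)$ is a nonzero trace of the same kind, with $\varrho_i$ replaced by $\varrho_i\otimes q^\tau$. Let $(\ell'_j)$ be the sequence it determines, with ideals $J'_j$. For $i-r\le j<i$ put $\varrho=\varrho_{j+1}\otimes\cdots\otimes\varrho_i$. For $b\in\cO_\sigma$, formulas (\ref{normal}) and (\ref{rot}) give
\[
\ell'_j(b)=q^{(\lambda,\sigma)}\varrho(b_{(1)})\,\ell_i(xb_{(2)})=q^{(\lambda,\sigma)}\varrho(Sx_{(1)})\,\ell_j(x_{(2)}b).
\]
Hence $J_j\subset J'_j$ for all $j$, and $J'_i=J_i$ by maximality. This means that $yx\notin J_i$ for every bihomogeneous $y\notin J_i$.

We now use an argument of Joseph \cite[Section 9.3]{J}. Let $x'=x_{\xi'}\notin J_i$ correspond to a minimal weight $\tau'$ of $\Omega_i$, possibly equal to $\tau$. Modulo $J_i$ we have both $xx'=q^ex'x$ and $x'x=q^exx'$, where $e=(\tau,\tau')-(\lambda,\lambda)$. Since $x'x\notin J_i$, it follows that $e=0$. The weights of $V_\lambda$ have length at most $|\lambda|$, with equality only on $W\lambda$. So $\tau=\tau'\in W\lambda$.

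{\em Step 3: all $\tau_i$ are equal.} Apply (\ref{rot}) to $bx_\xi$ and invert the factor $\varrho_i(b_{(1)})$. We find that $x_\xi\in J_{i-1}$ if and only if
\begin{equation}\label{step}
\sum_k\varrho_i(u_{\xi,v_k})\,\ell_i(bx_{v_k})=0\qquad\mbox{for all }b\in\cO .
\end{equation}
By (S1), the invertible matrix $(\varrho_i(u_{jk}))$ is block diagonal, with blocks indexed by the cosets of $\Z\alpha_i$. So $\Omega_{i-1}$ and $\Omega_i$ meet the same cosets. Comparing least elements gives $\tau_{i-1}-\tau_i\in\Z\alpha_i$. Since $\tau_0=\tau_r$ and the simple roots are linearly independent, all $\tau_i$ are equal to one weight $\tau$.

{\em Step 4: $\tau=w_0\lambda$.} Otherwise $m=\langle\tau,\alpha_i^\vee\rangle>0$ for some $i$. Take $\xi\ne0$ of weight $s_i\tau<\tau$. Then $x_\xi\in J_{i-1}$, so (\ref{step}) holds. The extremal weight $\tau$ is the top of its $\alpha_i$--string, and the other weights of the string are not in $\Omega_i$. Hence the only term of (\ref{step}) is the one with $v_k$ of weight $\tau$. By (S2) its coefficient is a nonzero multiple of ${\sf c}_i^m$, which is invertible on $\widehat H_B$. So $x_{v_k}\in J_i$, contrary to $\tau\in\Omega_i$.

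We have shown that $w_0\lambda\in\Omega_r$, that is, $d_\lambda\notin J_r$. This contradiction proves the lemma.

\medskip

Let $\lambda,\lambda'\in P^+$ and $y=d_\lambda d_{\lambda'}^*$. Composing a trace with right multiplication by $y$, and removing the twist by lemma \ref{twist}, we get a map
\[
\Pi_y:\cW(\mu,\nu;B)\longrightarrow\cW(\mu-\lambda+\lambda',\,q^{\lambda+\lambda'}\nu;B).
\]
It is injective by lemma \ref{key}, and $(\Pi_y\ell)(1)_0=\ell(y)_0$.

\begin{proposition}\label{family}
Let $\cR$ be the local ring of $T$ at $\nu_0$. Write $\mu=\lambda-\lambda'$, with $\lambda,\lambda'\in P^+$ chosen so that $q^{\lambda+\lambda'}\nu_0$ is dominant, and put $y=d_\lambda d_{\lambda'}^*$. Then for every $\cR$--module $B$ the map $\ell\mapsto\ell(y)_0$ is an isomorphism $\cW(\mu,\nu;B)\to B$.
\end{proposition}

{\em Proof.} For surjectivity it suffices to find a trace with $B=\cR$ and $\ell(y)_0=1$.

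First let $\lambda=\lambda'=0$. By (F2) and Nakayama's lemma, applied to each $K_q$--type, we have $\cR\otimes\cO_0=(\cR\otimes\cO)\cdot1$. So $\ell$ is determined by $\ell(1)$, and hence by $\ell(1)_0$, in view of theorem \ref{cs}. Conversely, let $\psi=(p_n(\nu))\in\widehat H_\cR$, and define
\[
\ell(a\cdot1)=(\pi_c\otimes q^{2\rho})(a)\,\psi,\qquad a\in\cR\otimes\cO .
\]
If $a\cdot1=0$, then by (F2) the right side vanishes at every dominant point where $a$ is regular. These points are Zariski dense, so $\ell$ is well defined.

In general, injectivity follows from the first case and the injectivity of $\Pi_y$. The field $\C(T)$ is a module over all the local rings of $T$, so the first case gives a nonzero element of $\cW(0,q^{-\lambda-\lambda'}\nu;\C(T))$. Applying $\Pi_{y'}$ with $y'=d_{\lambda'}d_\lambda^*$, we get a nonzero $\ell\in\cW(\mu,\nu;\C(T))$. By injectivity $\ell(y)_0\ne0$, and we normalize $\ell$ so that $\ell(y)_0=1$. By injectivity for $B=\C(T)/\cR$, the image of $\ell$ modulo $\cR$ is zero. So $\ell$ has all its values in $\widehat H_\cR$, as required.

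\medskip

{\em Proof of theorem \ref{main}.} Part (i) is proposition \ref{family} for the residue field of $\cR$.

(ii) Write $L$ as a quotient of $I(\mu,\nu_0)$ as in (F1). If no root is critical, then $L=I(\mu,\nu_0)$ and (i) applies. Suppose that some root is critical; it is then positive. We show that $\Wh(L)=0$. By (i), this also shows that $L$ is not a principal series.

Apply to the parameter the simple reflections of a reduced word of $w_0$, one after another. Each positive root is inverted once. Until we reach a critical root, these steps are isomorphisms by (F3). So we may assume that a simple root $\alpha_i$ is critical.

Let $\ell_1$ and $\ell_2$ generate the $\cR$--modules of Whittaker functionals on the families $I(\mu,\nu)$ and $I(s_i\mu,s_i\nu)$. By proposition \ref{family} these modules are free of rank one, and $\ell_1,\ell_2$ are nonzero at $\nu_0$. Thus
\[
\ell_2A=C\ell_1,\qquad\ell_1A'=C'\ell_2,\qquad CC'=\nu^{\alpha_i}-\nu_0^{\alpha_i},
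\]
with $C,C'\in\cR$. The cokernel of $A(\nu_0)$ is a principal series, so it has a nonzero Whittaker functional. By uniqueness, $\ell_2$ factors through this cokernel at $\nu_0$. Hence $C(\nu_0)=0$. Since $CC'$ has nonzero differential, $C'(\nu_0)\ne0$.

So at $\nu_0$ the functional $\ell_1$ is nonzero on the image of $A'$, which lies in $\ker A$. The submodule $\ker A$ does not contain the minimal $K_q$--type, and therefore maps to zero in $L$. Thus $\ell_1$ does not factor through $L$, and $\Wh(L)=0$.

(iii) Let $g(M)$ be the number of composition factors of $M$ which are principal series modules. By left exactness and (ii) we have $\dim\Wh(M)\le g(M)$. It suffices to prove equality, because $g$ is additive.

We first note that $g(I(\mu,\nu))\le1$. Indeed, the $K_q$--types of $I(\mu,\nu)$ are those of the sections of a line bundle on $K/T_K$. By Weyl's law, the total dimension of the types with $|\lambda+\rho|\le N$ is asymptotic to a positive constant times $N^{|\Phi|}$, and the constant does not depend on $\mu$.

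Choose a finite--dimensional subcomodule $F$ which generates $M$. The $R$--matrix makes $F$ into a $G_q$--module on which $\cO$ acts by triangular matrices in a weight basis. Let $F^\vee$ be the dual module, so that $F^\vee\otimes-$ is right adjoint to $F\otimes-$. The inclusion $F\subset M$ gives a spherical vector in the admissible module $F^\vee\otimes M$. This vector is killed by $\tilde{\mathfrak a}$ for an ideal $\mathfrak a\subset Z$ of some finite codimension $k$. Hence $M$ is a quotient of
\[
M'=F\otimes(\cO/\cO\tilde{\mathfrak a}),
\]
where $\cO$ is regarded as the free $G_q$--module on a spherical vector.

By (F2), $\cO/\cO\tilde{\mathfrak a}$ has a filtration with $k$ factors, each a quotient of a principal series. By the tensor identity, the product of $F$ with a principal series is filtered by $\dim F$ principal series. So $M'$ has finite length and $g(M')\le k\dim F$.

On the other hand, $\Wh(M')$ is the space of vectors in $F^\vee\otimes\widehat H$ killed by $\tilde{\mathfrak a}$. This $\cO$--module has a filtration with $\dim F$ factors of the form $t\otimes\pi_c\otimes q^{2\rho}$. Let $z\in Z$ act by $\tilde z$. By lemma \ref{twist} and (\ref{cofree}), each factor is then the injective $Z$--module ${\rm Hom}_\C(Z,\C)$. Hence $\dim\Wh(M')=k\dim F$.

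If $M''$ is the kernel of $M'\to M$, we conclude that
\[
g(M')\le\dim\Wh(M')\le\dim\Wh(M)+\dim\Wh(M'')\le g(M)+g(M'')=g(M').
\]
Therefore $\dim\Wh(M)=g(M)$, and the theorem is proved.

\section{The Gelfand--Graev representation and Coxeter elements}

In this section we decompose $\Gamma$ into irreducible unitary representations.

Let $\mu\in P^+$ and $\nu\in T_K$. The point $q^\mu\nu$ is dominant. By proposition \ref{family} there is a unique Whittaker functional $\ell_{\mu,\nu}$ on $I(\mu,\nu)$ with $\ell_{\mu,\nu}(d_\mu)_0=1$, and it depends continuously on $\nu$. Let $\cL_{\mu,\nu}:I(\mu,\nu)\to\cO\otimes\widehat H$ be the corresponding Whittaker model. Since $I(\mu,\nu)$ is admissible, this map has an adjoint morphism $\cL^*_{\mu,\nu}:\Gamma\to I(\mu,\nu)$.

\begin{theorem}\label{planch}
For every $\eta\in\Gamma$,
\[
\|\eta\|^2=\sum_{\mu\in P^+}\int_{T_K}\|\cL_{\mu,\nu}^*\eta\|^2\,m_\mu(\nu)\,d\nu ,
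\]
where $m_\mu$ is given by (\ref{density}). The maps $\cL^*_{\mu,\nu}$ define a unitary equivalence between the completion of $\Gamma$ and the multiplicity free direct integral of all unitary principal series over $X=(P\times T_K)/W$.
\end{theorem}

{\em Proof.} First we show that $\Gamma$ is tempered. Let $\pi_\varphi$ be the GNS representation of the Haar state. Then $\Ind\pi_\varphi$ is the regular representation of $G_q$: both are generated by the regular comodule $\cO$, with $\langle b,a\cdot b'\rangle=\varphi(a)\varphi(b^*b')$. The Haar state is faithful on the universal $C^*$--completion of $\cO$ \cite{NT}, so $\pi_c$ is weakly contained in $\pi_\varphi$. The matrix coefficients of a vector $b\otimes\xi$ of $\Ind\pi$ depend linearly and continuously on the functional $\langle\xi,\pi(\cdot)\xi\rangle$. Hence $\Gamma$ is weakly contained in the regular representation.

By (F4), the completion of $\Gamma$ is a direct integral of the representations $I(x)$, with some multiplicities $k(x)\ge1$, for a measure $\sigma$ on $X$. We identify $X$ with a Borel fundamental domain in $P^+\times T_K$. Both $\Gamma$ and the convolution algebra of $G_q$ have countable dimension. So for almost all $x$, evaluation at $x$ is a morphism defined on all of $\Gamma$, with dense range in the fiber. Its $k(x)$ components are linearly independent morphisms $\Gamma\to I(x)$, and their adjoints are Whittaker models of $I(x)$. By theorem \ref{main}, $k(x)=1$, and evaluation at $x$ is a nonzero multiple of $\cL_x^*$. Absorbing this multiple into the measure, we obtain a unitary equivalence with
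\begin{equation}\label{abstract}
\langle\eta,\eta'\rangle=\int_X\langle\cL_x^*\eta,\cL_x^*\eta'\rangle\,d\sigma(x).
\end{equation}

It remains to find $\sigma$. Fix $\lambda\in P^+$. Schur orthogonality for $V_\lambda$ has the form $\varphi(u_{\xi,v}^*u_{\xi',v'})=\kappa(\xi,\xi')\langle v,v'\rangle$. Choose $\xi$ with $\kappa(\xi,\xi)=1$, and consider the orthonormal vectors
\[
\eta_n=u_{\xi,v_\lambda^-}\otimes\delta_n\in\Gamma,\qquad n\in P^+ .
\]
Let $x=(\mu,\nu)$. For $v\in V_\lambda$ of weight $\mu$ we have
\begin{equation}\label{pair}
\langle\eta_n,\cL_xu_{\xi',v}\rangle=\kappa(\xi,\xi')\,\ell_x(u_{v_\lambda^-,v})_n ,
\end{equation}
and $\eta_n$ is orthogonal to the other $K_q$--types. So theorem \ref{cs} gives
\[
\cL_x^*\eta_n=q^{-(w_0\lambda,n)}\,\overline{p_n(q^\mu\nu)}\;\cL_x^*\eta_0 .
\]

Let $\sigma_\lambda$ be the image of the probability measure $\|\cL_x^*\eta_0\|^2d\sigma(x)$ under the injective map $X\to T/W$, $(\mu,\nu)\mapsto q^\mu\nu$. It has compact support, since only the weights $\mu\le\lambda$ contribute. By (\ref{abstract}),
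\[
\int p_n\overline{p_{n'}}\,d\sigma_\lambda=q^{2(w_0\lambda,n)}\delta_{nn'} .
\]
By the Stone--Weierstrass theorem these moments determine a compactly supported measure. Hence $\sigma_\lambda$ is the measure of proposition \ref{moments} of the Appendix. In particular, its part with $\mu=\lambda$ is the image of $m_\lambda\,d\nu$.

For $\mu=\lambda$, formula (\ref{pair}) and the normalization of $\ell_x$ give $\cL_x^*\eta_0=u_{\xi,v_\lambda^+}$, which is a unit vector. So on the component $\mu=\lambda$ of $X$ the measure $\sigma$ is itself the image of $m_\lambda\,d\nu$.

Finally, for $w\in W_\mu$ a unitary intertwiner $I(\mu,\nu)\to I(\mu,w\nu)$ acts on the minimal $K_q$--type by a phase. So $\|\cL_{\mu,\nu}^*\eta\|$ is $W_\mu$--invariant, and (\ref{abstract}) takes the stated form. The theorem is proved.

\medskip

We note that products of the form (\ref{density}) occur in physics as the integration measure for Schur indices with magnetic flux; see \cite{GT}.

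The next theorem shows that the Coxeter element cannot be replaced by any other element of the Weyl group.

\begin{theorem}\label{converse}
Let $w\in W$ and $t\in T_K$. The completion of $\Ind(\pi_w\otimes t)$ is equivalent to the multiplicity free direct integral of all unitary principal series, taken for Lebesgue measure, if and only if $w$ is a Coxeter element.
\end{theorem}

{\em Proof.} For $s\in T_K$, multiplication by $s^\sigma$ on $\cO_\sigma\otimes H$ is a unitary equivalence of $\Ind\pi_c$ with $\Ind(s\otimes\pi_c\otimes s^{-1})$. So sufficiency follows from lemma \ref{twist} and theorem \ref{planch}.

In the direct integral the spherical vectors form $L^2(T_K/W)$. On this space $Z$ acts faithfully and with spectral multiplicity one. In $\Ind\pi$, where $\pi=\pi_w\otimes t$, the algebra $Z$ acts on spherical vectors by $\pi$. Let $w=s_{i_1}\cdots s_{i_k}$ be a reduced word, and suppose that $w$ is not a Coxeter element.

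Assume first that some simple reflection is absent. Then $\pi_w$ factors through the semisimple part $K'_q$ of a proper Levi subgroup. Write $t=t't''$, where $t'$ lies in the torus of $K'_q$ and $t''$ centralizes $K'_q$. Decomposing modules under $K'_q$, we see that $\pi(Z)$ lies in the image under $\pi_w\otimes t'$ of the character algebra of $K'_q$. That algebra has fewer than $r$ generators, so $\pi$ is not faithful on $Z$.

Now assume that all simple reflections occur, so that $k>r$. Replace each ${\sf a}_i$ in $\pi$ by the bilateral shift and each ${\sf c}_i$ by $0$. This gives a representation $\pi^0$ on $\ell^2(\Z^k)$. After Fourier transform, $\pi^0(z)$ is multiplication by $z\circ\iota$, where
\[
\iota(\theta)=t\prod_{p=1}^k\alpha_{i_p}^\vee(e^{\sqrt{-1}\,\theta_p})
\]
is a submersion onto $T_K$ with fibers of dimension $k-r>0$. Let $\jmath$ be the restriction from $\ell^2(\Z^k)$ to $\ell^2(\Z_{\ge0}^k)$. The operator $\pi(z)\jmath-\jmath\pi^0(z)$ is a bounded band matrix whose entries decay exponentially as $\min_pn_p\to+\infty$.

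Near a regular point the algebra $Z$ provides coordinates on $T_K$. So there are a real $z_0\in Z$ and a nonempty open set $\Omega\subset T_K$ on which the derivatives of $z_0$ along all simple coroots are positive. Let $\xi$ have Fourier transform in $C_c^\infty(\iota^{-1}\Omega)$, and let $s$ tend to infinity with the appropriate sign. By non--stationary phase, $e^{\sqrt{-1}s\pi^0(z_0)}\xi$ is concentrated in a region $\min_pn_p\ge\varepsilon|s|$, up to a vector whose norm decays faster than any power of $|s|$. Therefore
\[
e^{-\sqrt{-1}s\pi(z_0)}\,\jmath\,e^{\sqrt{-1}s\pi^0(z_0)}\,\xi
\]
has an integrable derivative in $s$ and converges. By the same estimate, the limit is an isometry from $L^2(\iota^{-1}\Omega)$ into the space of $\pi$ which intertwines the actions of $Z$. So $Z$ has infinite spectral multiplicity in $\pi$. This completes the proof.

\section*{Appendix \\ Two orthogonality relations}

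We first identify the spectral measure of the vector $\delta_0$. The computation reduces to Kostant's form of the Macdonald identities, which is also governed by the Coxeter element.

\begin{proposition}\label{vacuum}
For every $z\in Z$ we have $\langle\delta_0,\pi_c(z)\delta_0\rangle=\int_{T_K}z\,m_0\,d\nu$.
\end{proposition}

{\em Proof.} Let ${\sf T}_i$ be the operator on $V_\lambda$ with matrix $\langle\delta_0,\pi_i(u_{jk})\delta_0\rangle$. For $z=\chi_\lambda$ the left side is the trace of ${\sf T}_1\cdots{\sf T}_r$. By (\ref{shift}), only the zero weight space $V_\lambda(0)$ contributes.

The ${\sf T}_i$ are the generators of the quantum Weyl group \cite{KR,LS}. On the zero weight vector of a $U_{q_i}(sl_2)$--module of dimension $2j+1$, the operator ${\sf T}_i$ acts by $(-1)^jq_i^{j(j+1)}$. So on $V_\lambda(0)$ it agrees with Lusztig's operator $T'_{i,1}$ \cite{L}. These operators satisfy the braid relations, and the square of the lift of $w_0$ acts on $V_\lambda(0)$ by $q^{(\lambda,\lambda+2\rho)}$. In the braid group this square equals $({\sf T}_1\cdots{\sf T}_r)^h$, where $h$ is the Coxeter number.

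Thus $q^{-(\lambda,\lambda+2\rho)/h}{\sf T}_1\cdots{\sf T}_r$ has order dividing $h$ on $V_\lambda(0)$, and its trace can take only finitely many values. In Lusztig's integral form the matrices of the $T'_{i,1}$ are Laurent polynomials in $q$. So the trace is continuous on $0<q\le1$, and hence constant. At $q=1$ it is the value of the classical character on a lift $\dot c$ of $c$. Therefore
\[
\langle\delta_0,\pi_c(\chi_\lambda)\delta_0\rangle=\chi_\lambda(\dot c)\,q^{(\lambda,\lambda+2\rho)/h}.
\]

By Kostant's theorem \cite{K1}, $\chi_\lambda(\dot c)=\det w$ if $\lambda+\rho\in w(\rho+hQ)$, and $\chi_\lambda(\dot c)=0$ if there is no such $w\in W$. Consider the affine root system with roots $\alpha+k\frac{(\alpha,\alpha)}2\delta$, $\alpha\in\Phi$, $k\in\Z$. Its Macdonald identity \cite{M1}, divided by the Weyl denominator, now reads
\[
\sum_{\lambda\in P^+}\chi_\lambda(\dot c)\,q^{(\lambda,\lambda+2\rho)/h}\chi_\lambda(\nu)=\prod_i(q_i^2;q_i^2)_\infty\prod_{\alpha\in\Phi}(q_\alpha^2\nu^\alpha;q_\alpha^2)_\infty .
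\]
The right side is real on $T_K$ and is the ratio of $m_0$ to the Weyl density. The proposition follows from the orthogonality of characters.

\medskip

The second relation is an orthogonality of the same polynomials on a finite union of shifted tori. For $sl_2$ and $\lambda=\omega_1$ it is the orthogonality of the Rogers--Szeg\H{o} polynomials on the circle.

\begin{proposition}\label{moments}
Let $\lambda\in P^+$. There is a finite complex measure $\sigma_\lambda$ on $T/W$, carried by the images of the tori $q^\mu T_K$ with $\mu\in P^+$, $\mu\le\lambda$, such that
\[
\int p_n\overline{p_{n'}}\,d\sigma_\lambda=q^{2(w_0\lambda,n)}\delta_{nn'} .
\]
Its part with $\mu=\lambda$ is the image of $m_\lambda\,d\nu$ under $\nu\mapsto q^\lambda\nu$.
\end{proposition}

{\em Proof.} We use the Macdonald operator of weight $\lambda$ at $t=0$. It is the limit as $t\to0$ of the restriction to invariants of Cherednik's operator $t^{\langle\lambda,\rho^\vee\rangle}\sum_{\tau\in W\lambda}Y^\tau$; see \cite{C1} and \cite[Chapters 4 and 5]{M2}. The limit exists because this operator is polynomial in $t$. It is $W$--invariant and has the form
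\[
({\cal D}f)(\nu)=\sum_\tau A_\tau(\nu)f(q^{2\tau}\nu),
\]
where $\tau$ runs over the weights of $V_\lambda$. Its leading coefficient and its eigenvalues are
\[
A_\lambda(\nu)=\prod_{\alpha>0}(\nu^\alpha;q_\alpha^2)^{-1}_{\langle\lambda,\alpha^\vee\rangle},\qquad{\cal D}p_n=q^{2(w_0\lambda,n)}p_n .
\]
The rational functions $A_\tau$ have at most simple poles, which lie on the divisors $\nu^\alpha\in q_\alpha^{2\Z}$ \cite{GKV}. The function $m_0$ vanishes on all these divisors, so $A_\tau m_0$ is holomorphic on $T$.

The $p_n$ have real coefficients and are orthonormal for $m_0\,d\nu$. Hence
\[
q^{2(w_0\lambda,n)}\delta_{nn'}=\sum_\tau\int_{T_K}(A_\tau m_0)(\nu)\,p_n(q^{2\tau}\nu)\,p_{n'}(\nu^{-1})\,d\nu .
\]
By Cauchy's theorem we may replace $\nu$ by $q^{-\tau}\nu$ in the term with index $\tau$. This term becomes
\[
\int_{T_K}p_n(q^\tau\nu)\,\overline{p_{n'}(q^\tau\nu)}\;(A_\tau m_0)(q^{-\tau}\nu)\,d\nu .
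\]
The sum of these integrals defines $\sigma_\lambda$. Weights in one $W$--orbit give the same measure on $T/W$. The orbit of $\lambda$ therefore contributes the density
\[
\frac{|W|}{|W_\lambda|}\,(A_\lambda m_0)(q^{-\lambda}\nu)=m_\lambda(\nu),
\]
which proves the proposition.

\end{document}
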